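\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\title{Hodge numbers of toric Kato manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short computation of the Hodge numbers of toric Kato manifolds, obtained in part by Istrati, Otiman, Pontecorvo and Ruggiero through toric degenerations, and then in full by Perri through the cohomology of spherical shells. We present the smooth forms of positive degree on any Kato manifold as the cokernel of an explicit map between two spaces of compactly supported forms. A geometric series splits this map in cohomology, below the top degree. The Hodge and Betti numbers follow together, in every dimension $n\geq 2$, without any vanishing or extension theorem on open manifolds. We end with a direct proof that toric Kato manifolds are quotients of open subsets of toric varieties.
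\end{abstract}

\maketitle

\section{Introduction}

In 1977, Kato \cite{kato} described the compact complex manifolds of dimension $n\geq2$ which contain a global spherical shell. Each of these \emph{Kato manifolds} comes from a \emph{Kato data} $(\pi,\sigma)$, that is, a smooth modification $\pi:\hat\BB\to\BB$ of the unit ball of $\CC^n$ over a finite set, together with a holomorphic embedding $\sigma:\overline\BB\to\hat\BB$. One obtains the manifold $X=X(\pi,\sigma)$ from $\hat\BB\setminus\sigma(\BB)$ by attaching the outer end to the inner one by means of $\gamma:=\sigma\circ\pi$. The composition in the opposite order, $F:=\pi\circ\sigma$, is a contraction of $\BB$, called the \emph{germ}.

Extending constructions of Oda \cite{oda} and Tsuchihashi \cite{tsu}, Istrati, Otiman, Pontecorvo and Ruggiero \cite{iopr} introduced the \emph{toric Kato manifolds}, for which $\pi$ is toric and $\sigma$ is equivariant. Apart from Hopf manifolds, these are of parabolic or of hyperbolic type. The main cohomological result of that paper \cite[Theorem~1.4]{iopr} states that a toric Kato manifold has no non-zero holomorphic $p$-form for $p\geq1$, and gives all the numbers $h^{0,q}$ and $h^{1,q}$ in the hyperbolic case. Our aim is a short proof of the following statement, which contains it (see Theorem~\ref{toricHodge}).

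\begin{theorem}\label{A}
Let $X$ be a toric Kato manifold of dimension $n\geq2$, and let $D$ be the divisor induced on $X$ by the exceptional divisor of $\pi$. Then
\begin{gather*}
h^{0,0}(X)=h^{0,1}(X)=h^{n,n-1}(X)=h^{n,n}(X)=1,\\
h^{p,p}(X)=b_{2p}(X),\quad 1\leq p\leq n-1,
\end{gather*}
and all the other Hodge numbers vanish. Moreover, $h^{1,1}(X)=b_2(X)$ is the number of irreducible components of $D$, and it is positive when $X$ is of hyperbolic or parabolic type.
\end{theorem}

Let $\pi:\hat\PP^n\to\PP^n$ be the modification of the projective space which extends $\pi$ by the identity. In the toric case, $\hat\PP^n$ is a smooth complete toric variety, whose cohomology is classical. The real content of Theorem~\ref{A} is therefore the following comparison (see Theorem~\ref{comparison}).

\begin{theorem}\label{B}
For every Kato manifold $X$ of dimension $n\geq 2$, one has
\[
h^{p,q}(X)=h^{p,q}(\hat\PP^n)-h^{p,q}(\PP^n),
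\]
except in the bidegrees $(0,0)$, $(0,1)$, $(n,n-1)$, $(n,n)$, where $1$ must be added to the right-hand side.
\end{theorem}

These statements are known, and our contribution is the proof. Special cases of Theorem~\ref{A} go back to Tsuchihashi \cite{tsu} and Sankaran \cite{san}. The proof in \cite{iopr} embeds the universal cover in a toric variety with an infinite fan, builds flat degenerations of $X$, and combines semicontinuity with an equivariant spectral sequence and a residue sequence. For $n\geq3$, Theorem~\ref{B} and its application to the toric case are due to Perri \cite[Theorem~5.4 and Section~6]{perri}, whose work is the closest to ours. Perri applies several Mayer--Vietoris sequences to the sheaves $\Omega^p$. The argument uses Cartan's Theorem~B, Hartogs' theorem, the vanishing of the intermediate cohomology of a shell (deduced from theorems of Andreotti--Grauert and Laufer), and the bimeromorphic invariance of $h^{p,0}$ and $h^{0,q}$ (quoted as a consequence of weak factorization).

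None of these tools is needed here. We work with smooth forms instead of holomorphic ones, so that a cut-off function solves every extension problem. This gives, in positive degree, an exact sequence
\[
0\longrightarrow \cA_c(\BB)\xrightarrow{\ \pi^*-\sigma_*\ }\cA_c(\hat\BB)\longrightarrow\cA(X)\longrightarrow0,
\]
where $\cA$ denotes smooth forms and $\cA_c$ those with compact support. Composing the first map with $\pi_*$ gives $1-F_*$, which a geometric series inverts below the top degree. Hence the cohomology of the ball cancels out, and we never have to compute it. The proof of Theorem~\ref{B} uses only two general facts: forms and currents compute the same cohomology, and compact manifolds satisfy Serre and Poincar\'e duality.

Several ingredients are borrowed. The operator $1-F^*$ on holomorphic sections is the classical tool for Hopf manifolds \cite{mall}, and Perri inverts it on holomorphic forms by the geometric series. The manifold $\hat\PP^n$ is used in \cite[Section~6]{iopr} and in \cite{perri}. Splitting $\pi^*$ by the push-forward of currents is the argument of Wells \cite{wells}, and the quotient complex in Lemma~\ref{local} is familiar from blow-up formulas \cite{stelzig}.

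Section~\ref{prel} fixes the notation and contains the only estimate of the paper. We prove Theorem~\ref{B} in Section~\ref{hodge} and deduce Theorem~\ref{A} in Section~\ref{toric}, obtaining the Betti numbers of \cite[Theorem~1.2]{iopr} along the way. Section~\ref{cover}, which is not needed for these results, gives a direct proof of the toric description of $X$ from \cite[Theorems~1.1 and~4.2]{iopr}. No result of \cite{iopr} or \cite{perri} is used in any proof.

\section{Preliminaries on Kato manifolds}\label{prel}

Let $(\pi,\sigma)$ be a Kato data. By Brouwer's theorem, $F$ has a fixed point in $\BB$. An automorphism $a$ of $\BB$ extends to $\PP^n$, so replacing $(\pi,\sigma)$ by $(a\circ\pi,\sigma\circ a^{-1})$ changes neither $X$ nor $\hat\PP^n$. We thus assume that $F(0)=0$.

Write $\BB_s$ for the open ball of radius $s$ centered at $0$. Fix $r<1$ such that $\BB_r$ contains $F(\overline\BB)$ and the points modified by $\pi$. The Schwarz lemma gives
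\begin{equation}\label{schwarz}
\|F^m(z)\|\leq r^m\|z\|,\qquad z\in\BB,\ m\geq0.
\end{equation}
For $r\leq s<1$, put
\[
W_s:=\hat\BB\setminus\sigma(\overline{\BB}_s),\qquad S_s:=\pi^{-1}(\BB\setminus\overline{\BB}_s).
\]
The map $\gamma$ sends the outer collar $S_s$ of $W_s$ biholomorphically onto the inner collar $\sigma(\BB\setminus\overline\BB_s)$, which is disjoint from it. By definition, $X$ is the quotient of $W_s$ by the identifications $x\sim\gamma(x)$, $x\in S_s$. It does not depend on $s$, and $W:=\hat\BB\setminus\sigma(\BB)$ maps bijectively onto it. In particular, a form on $X$ is the same as a form $\alpha$ on $W_s$ with $\alpha=\gamma^*\alpha$ on $S_s$.

For a complex manifold $M$, we let $\cA(M)=\bigoplus_k\cA^k(M)$ be the double complex of smooth complex-valued forms, with the $C^\infty$ topology, and $\cA_c(M)$ the subcomplex of forms with compact support. Let $c:\BB\to\BB$ be the constant map with value $0$. Thus $c^*f=f(0)$ for a function $f$, and $c^*=0$ in positive degree.

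\begin{lemma}\label{series}
The operator $L:=1-F^*+c^*$ on $\cA(\BB)$ is bijective, with continuous inverse. In particular, $1-F^*$ is bijective on $\cA^k(\BB)$ for $k\geq1$.
\end{lemma}

\begin{proof}
Since $F\circ c=c\circ F=c\circ c=c$, we have $(F^*-c^*)^m=(F^m)^*-c^*$ for $m\geq1$. We claim that for each compact set $Q\subset\BB$ and each $l\geq0$, there is a constant $C$ such that
\[
\|(F^m)^*\beta-c^*\beta\|_{C^l(Q)}\leq C\,r^m\,\|\beta\|_{C^{l+1}(\overline\BB_r)},\qquad \beta\in\cA(\BB),\ m\geq1.
\]
If $\beta$ is a function, the bound on $|\beta\circ F^m-\beta(0)|$ follows from \eqref{schwarz} and the mean value inequality. By the chain rule, every other quantity to be bounded is a sum of products, whose number and shape do not depend on $m$. Each product consists of a derivative of order $\leq l$ of a coefficient of $\beta$, evaluated in $\overline\BB_r$, and of at least one derivative of a component of $F^m$ or of its conjugate. By \eqref{schwarz} and the Cauchy estimates, the latter derivatives are $O(r^m)$ on $Q$. This proves the claim. Hence $\sum_{m\geq0}(F^*-c^*)^m$ converges to a continuous inverse of $L$.
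\end{proof}

\section{Hodge and Betti numbers}\label{hodge}

\subsection{Forms on a Kato manifold}

A form $\beta\in\cA_c(\BB)$ can be carried to $\cA_c(\hat\BB)$ in two ways: as $\pi^*\beta$, since $\pi$ is proper, and as $\sigma_*\beta$, the extension by zero of $(\sigma^{-1})^*\beta$. As $\gamma^*=\pi^*\sigma^*$, the two are related by $\gamma^*\sigma_*=\pi^*$.

\begin{proposition}\label{sequence}
For $k\geq1$ there are exact sequences
\[
0\longrightarrow \cA^k_c(\BB)\xrightarrow{\ \pi^*-\sigma_*\ }\cA^k_c(\hat\BB)\xrightarrow{\ \Theta\ }\cA^k(X)\longrightarrow0,
\]
whose maps preserve the bidegree and commute with $d$.
\end{proposition}

\begin{proof}
Consider the double complex
\[
\cC:=\{\alpha\in\cA(\hat\BB)\mid \alpha-\gamma^*\alpha\text{ has compact support}\}.
\]
If $\alpha\in\cC$, then $\alpha=\gamma^*\alpha$ on $S_s$ for $s$ close to $1$, so $\alpha|_{W_s}$ defines a form $\rho(\alpha)$ on $X$, independent of $s$. We first check the exactness of
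\begin{equation}\label{first}
0\longrightarrow\cA_c(\BB)\xrightarrow{\ \sigma_*\ }\cC\xrightarrow{\ \rho\ }\cA(X)\longrightarrow0.
\end{equation}
The injective map $\sigma_*$ takes values in $\cC$, because $(1-\gamma^*)\sigma_*=\sigma_*-\pi^*$. One has $\rho(\alpha)=0$ if and only if $\alpha$ vanishes on some $W_s$, that is, if and only if $\alpha\in\sigma_*\cA_c(\BB)$. Finally, view a given form on $X$ as a form $\omega$ on $W_r$. Choose $r<s<1$ and a smooth function $\chi$ on $\hat\BB$ which is $0$ near $\sigma(\overline\BB_r)$ and $1$ on $W_s$. Then $\chi\omega$, extended by zero, belongs to $\cC$ and is sent by $\rho$ to the given form.

In positive degree, $1-\sigma^*\pi^*=1-F^*$ is bijective by Lemma~\ref{series}. Hence so is $1-\pi^*\sigma^*=1-\gamma^*$, with inverse $1+\pi^*(1-F^*)^{-1}\sigma^*$. By the definition of $\cC$, the operator $1-\gamma^*$ therefore restricts to an isomorphism $\cC^k\to\cA_c^k(\hat\BB)$ for $k\geq1$. This isomorphism turns $\sigma_*$ into $\sigma_*-\pi^*$, so \eqref{first} gives the desired sequence, with $\Theta:=\rho\circ(1-\gamma^*)^{-1}$.
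\end{proof}

Concretely, $\Theta(\eta)$ is the form induced on $X$ by the Poincar\'e series $\sum_{m\geq0}(\gamma^m)^*\eta$.

\subsection{Cohomology}

We treat Dolbeault and de Rham cohomology together. Thus $H(M)$ and $H_c(M)$ denote the cohomology of $\cA(M)$ and $\cA_c(M)$ with respect to either $\overline\partial$ or $d$. In the first case ``degree'' means bidegree, so that the \emph{top degree} is $(n,n)$ or $2n$. We use two classical facts about an $n$-dimensional complex manifold $M$, for which see \cite{serre} and \cite{demailly}.
\begin{enumerate}
\item[(a)] The inclusion of $\cA_c(M)$ in the complex of compactly supported currents, which is the topological dual of $\cA(M)$, induces an isomorphism in cohomology. (Forms and currents give fine resolutions of the same sheaves, by the Dolbeault--Grothendieck and Poincar\'e lemmas.)
\item[(b)] If $M$ is compact and connected, then $h^{p,q}(M)=h^{n-p,n-q}(M)$ and $b_k(M)=b_{2n-k}(M)$, and these numbers are finite. In particular, $H(M)$ has dimension one in the top degree.
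\end{enumerate}

For a holomorphic map $f$ between $n$-dimensional manifolds, the transpose $f_*$ of $f^*$ acts on compactly supported currents, preserves the bidegree and commutes with $d$. By (a), it acts on $H_c$. For $f=\sigma$, this agrees on forms with our previous notation. We have
\begin{equation}\label{push}
\pi_*\sigma_*=F_*,\qquad \pi_*\pi^*=1,
\end{equation}
where the second identity holds on forms because $\pi$ is a biholomorphism outside sets of measure zero. Put
\[
K:=\ker\bigl(\pi_*:H_c(\hat\BB)\to H_c(\BB)\bigr).
\]

\begin{lemma}\label{local}
In each degree, $\dim K=\dim H(\hat\PP^n)-\dim H(\PP^n)$. In particular, $\pi_*:H_c(\hat\BB)\to H_c(\BB)$ is bijective in the top degree.
\end{lemma}

\begin{proof}
Extension by zero induces a map of complexes
\[
\cA_c(\hat\BB)/\pi^*\cA_c(\BB)\longrightarrow\cA(\hat\PP^n)/\pi^*\cA(\PP^n).
\]
It is injective: if $\pi^*\beta$ has compact support in $\hat\BB$, then $\beta$ has compact support in $\BB$. It is surjective: a cut-off function writes any form on $\hat\PP^n$ as the sum of a form in $\cA_c(\hat\BB)$ and of a form vanishing on $\pi^{-1}(\BB_r)$, and the latter is a pull-back.

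The identity $\pi_*\pi^*=1$ holds over $\PP^n$ as well as over $\BB$, so in both cases $\pi^*$ is injective on forms and on cohomology. The cohomology of each quotient complex is then the cokernel of $\pi^*$, and we obtain
\[
K\cong H_c(\hat\BB)/\pi^*H_c(\BB)\cong H(\hat\PP^n)/\pi^*H(\PP^n).
\]
In the top degree this space is zero by (b), while $\pi_*$ is onto by \eqref{push}.
\end{proof}

Let $\varepsilon^{p,q}=1$ for $(p,q)\in\{(0,0),(0,1),(n,n-1),(n,n)\}$, let $\varepsilon_k=1$ for $k\in\{0,1,2n-1,2n\}$, and let these numbers be $0$ otherwise.

\begin{theorem}\label{comparison}
For every Kato manifold $X$ of dimension $n\geq2$ and all $p,q,k$, we have
\[
h^{p,q}(X)=h^{p,q}(\hat\PP^n)-h^{p,q}(\PP^n)+\varepsilon^{p,q},\qquad
b_k(X)=b_k(\hat\PP^n)-b_k(\PP^n)+\varepsilon_k.
\]
\end{theorem}

\begin{proof}
Let $j:H_c(\BB)\to H_c(\hat\BB)$ be the map induced by $\pi^*-\sigma_*$. By Lemma~\ref{series}, the transpose $L_*=1-F_*+c_*$ of $L$ is an automorphism of the complex of compactly supported currents on $\BB$, and hence of $H_c(\BB)$. From \eqref{push} and $1-F^*=(1-c^*)L$, we get
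\[
\pi_*\,j=1-F_*=L_*(1-c_*).
\]

Outside the top degree $c_*=0$, so $\pi_*j$ is bijective. Thus $j$ is injective and its image is a complement of $K$, so that $\operatorname{coker}j\cong K$.

In the top degree, $\pi_*$ is bijective by Lemma~\ref{local}, and $c_*u=\langle u,1\rangle[\delta_0]$, where $\delta_0$ is the Dirac mass. The pairing with the closed form $1$ is well defined on cohomology and $\langle\delta_0,1\rangle=1$, so $c_*$ is a projector of rank one. Thus $\ker j$ and $\operatorname{coker}j$ both have dimension one, while $K=0$.

On the other hand, the long exact sequences given by Proposition~\ref{sequence} yield
\begin{align*}
h^{p,q}(X)&=\dim\operatorname{coker}j^{p,q}+\dim\ker j^{p,q+1}, && p\geq1,\\
b_k(X)&=\dim\operatorname{coker}j^{k}+\dim\ker j^{k+1}, && k\geq2,
\end{align*}
since in these ranges only forms of positive degree occur. Together with Lemma~\ref{local}, this proves the formulas for $p\geq1$ and for $k\geq2$. The cases $p=0$ and $k\leq1$ follow from the cases $p=n$ and $k\geq 2n-1$, by applying (b) to $X$, $\hat\PP^n$ and $\PP^n$.
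\end{proof}

\section{Toric Kato manifolds}\label{toric}

\subsection{Toric Kato data}

Our reference for toric varieties is \cite{cls}. Let $T:=(\CC^*)^n$, let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$ and let $C_0:=(\RR_{\geq0})^n$. For $A=(a_{ik})\in\mathrm{GL}(n,\ZZ)$ and $z\in T$, we write $z^A$ for the point with coordinates $\prod_kz_k^{a_{ik}}$.

A smooth toric modification $\pi:\hat\CC^n\to\CC^n$ at $0$ is given by a finite regular fan $\hat\Sigma$ with support $C_0$ which contains all the proper faces of $C_0$. We identify $T$ with $\pi^{-1}(T)$. We let $a_i$ be the number of $i$-dimensional cones of $\hat\Sigma$, and call \emph{interior} its $a_1-n$ rays which are not spanned by a basis vector. The fiber $E:=\pi^{-1}(0)$ is the union of the orbits whose cones are not proper faces of $C_0$. If $\pi$ is not an isomorphism, each such cone has an interior ray, so $E$ is a hypersurface with $a_1-n>0$ irreducible components.

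\begin{definition}[\cite{iopr}]
A Kato data $(\pi,\sigma)$ is \emph{toric} if $\pi$ is the restriction of a smooth toric modification at $0$, and if there is $A\in\mathrm{GL}(n,\ZZ)$ such that $\sigma(tz)=t^A\sigma(z)$ whenever $t\in T$ and $z,tz\in\BB$. Let $P(A)$ be the largest set of indices such that $A$ permutes the vectors $e_i$, $i\in P(A)$. The toric Kato manifold $X(\pi,\sigma)$ is of \emph{parabolic type} if $|P(A)|=n-1$, and of \emph{hyperbolic type} if $|P(A)|<n-1$.
\end{definition}

We fix such a data from now on. The point $o:=\sigma(0)$ is fixed by $T$, so $F(0)=0$. As $\sigma$ is open, it sends some point of $T\cap\BB$ into $T$. By equivariance, $\sigma(z)=F(z)=\lambda z^A$ on $T\cap\BB$ for some $\lambda\in T$. In the affine toric chart centered at $o$, the map $\sigma$ is thus monomial and invertible at $0$, so it permutes and rescales the coordinates. It follows that $\sigma$ extends to an isomorphism of $\CC^n$ onto this chart, whose cone is $AC_0$. In particular, $A$ has non-negative entries, and $F$ and $\gamma$ extend to self-maps of $\CC^n$ and $\hat\CC^n$ which preserve $T$.

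If $\pi$ is an isomorphism, then $AC_0=C_0$ and $|P(A)|=n$. Hence $a_1>n$ for the hyperbolic and parabolic types.

\subsection{The divisor $D$}

Note that $\gamma^{-1}(o)=E$ and $o\in E$. The set $\hat H:=\bigcup_{m\geq0}\gamma^{-m}(E)\subset\hat\CC^n$ therefore satisfies $\gamma^{-1}(\hat H)=\hat H$, so it is compatible with the gluing. The \emph{divisor $D$ induced by the exceptional divisor} is the image of $\hat H\cap W$ in $X$. It is empty if $\pi$ is an isomorphism. Otherwise, each $\gamma^{-m}(E)$ is a hypersurface disjoint from $T$, so $\hat H$ is a union of irreducible components of $\hat\CC^n\setminus T$, and $D$ is indeed a hypersurface.

We count its components with the help of the following map, which is the projection to $X$ of the embedding considered in \cite[Proposition~2.4]{iopr}. Put $\hat\BB^*:=\hat\BB\setminus\{o\}$ and $E^*:=E\setminus\{o\}$.

\begin{lemma}\label{phi}
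The projection $W_r\to X$, $y\mapsto[y]$, extends to a local biholomorphism $\varphi:\hat\BB^*\to X$. For $y\in W$, the fiber of $\varphi$ over $[y]$ is $\{\gamma^m(y)\mid m\geq0\}\setminus\{o\}$.
\end{lemma}

\begin{proof}
The map $\gamma$ sends $E$ to $o$, and $\hat\BB\setminus E$ biholomorphically onto $\sigma(\BB)\setminus\{o\}$. By \eqref{schwarz}, the sets $\gamma^{m+1}(\hat\BB)=\sigma(F^m(\BB))$ shrink to $o$. Taking successive preimages, we see that each $x\in\hat\BB^*$ can be written in exactly one way as $\gamma^m(y)$ with $m\geq0$ and $y\in W$, and that $\gamma^m$ is a local biholomorphism at $y$. Put $\varphi(x):=[y]$. On $W_r$ this is the projection, by the definition of the gluing. Near $x$, the map $\varphi$ is then the composition of the local inverse of $\gamma^m$ with the projection, so it is a local biholomorphism.
\end{proof}

\begin{lemma}\label{components}
The divisor $D$ equals $\varphi(E^*)$ and has $a_1-n$ irreducible components.
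\end{lemma}

\begin{proof}
We may assume that $\pi$ is not an isomorphism. For $y\in W$, we have $[y]\in D$ if and only if the sequence $\gamma^m(y)$ enters $E$. Its first point in $E$ is then different from $o$, and all the later ones equal $o$. By Lemma~\ref{phi}, $\varphi$ maps $E^*$ bijectively onto $D$.

Let $E'\subset E^*$ be the preimage of the regular part $D_{\mathrm{reg}}$. Near a point of $E'$, the hypersurface $E$ is contained in the smooth hypersurface $\varphi^{-1}(D)$, and so coincides with it. Hence $\varphi:E'\to D_{\mathrm{reg}}$ is a biholomorphism. We obtain $E'$ from $E$ by removing first $o$ and then $E^*\cap\varphi^{-1}(D_{\mathrm{sing}})$, which are analytic subsets of dimension at most $n-2$. Therefore $E$, $E'$, $D_{\mathrm{reg}}$ and $D$ have the same number of irreducible components.
\end{proof}

\subsection{Analytic invariants}

We recall the cohomology of complete toric varieties, from \cite[\S\S10 and~12]{dan}; see also \cite[\S\S9.3, 9.4 and~12.3]{cls}. Let $Y$ be a smooth complete toric variety of dimension $n$, projective or not, whose fan has $d_i$ cones of dimension $i$. Then $h^{p,q}(Y)=0$ for $p\neq q$, the odd Betti numbers of $Y$ vanish, and
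\begin{equation}\label{danilov}
h^{p,p}(Y)=b_{2p}(Y)=\sum_{i=p}^n(-1)^{i-p}\binom ip d_{n-i}.
\end{equation}
In particular, $b_2(Y)=b_{2n-2}(Y)=d_1-n$.

\begin{theorem}\label{toricHodge}
Let $X$ be a toric Kato manifold of dimension $n\geq2$. For $1\leq p\leq n-1$, we have
\[
h^{p,p}(X)=b_{2p}(X)=-1+\sum_{i=p}^n(-1)^{i-p}\binom ip\left(a_{n-i}+\binom n{i+1}\right).
\]
In all the other degrees, $h^{p,q}(X)=\varepsilon^{p,q}$ and $b_k(X)=\varepsilon_k$. Moreover, $h^{1,1}(X)=b_2(X)$ is the number of irreducible components of $D$, and it is positive when $X$ is of hyperbolic or parabolic type.
\end{theorem}

\begin{proof}
The manifold $\hat\PP^n$ is a smooth complete toric variety. Its fan consists of $\hat\Sigma$ and of the cones spanned by $-(e_1+\dots+e_n)$ and a proper face of $C_0$, so that $d_i=a_i+\binom n{i-1}$. The first two assertions now follow from Theorem~\ref{comparison} and the facts just recalled, since $h^{p,p}(\PP^n)=b_{2p}(\PP^n)=1$. In particular,
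\[
b_2(X)=b_2(\hat\PP^n)-1=a_1-n.
\]
This is the number of components of $D$ by Lemma~\ref{components}, and we have seen that it is positive for the hyperbolic and parabolic types.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\section{The toric construction of $X$}\label{cover}

The map $\varphi$ also leads quickly to the second description of toric Kato manifolds found in \cite{iopr}. Following that paper, put
\[
\hat\Sigma_0:=\hat\Sigma\setminus\{AC_0\},\qquad \Sigma_A:=\{A^m\tau\mid\tau\in\hat\Sigma_0,\ m\in\ZZ\}.
\]
This is a fan, since each $A^m\hat\Sigma$ subdivides the cone $A^mC_0$ of $A^{m-1}\hat\Sigma$ without changing its proper faces. Let $Z$ be the toric variety of $\Sigma_A$. The map $F|_T$ extends to an automorphism $g$ of $Z$, which sends the orbit of a cone $\tau$ to the orbit of $A\tau$. Let
\[
U:=\{z\in\CC^n\mid F^m(z)\to0\}=\bigcup_{m\geq0}F^{-m}(\BB),
\]
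and let $\widetilde X_{\lambda,A}$ be the interior of the closure of $U\cap T$ in $Z$. Finally, let $D_+\subset Z$ be the union of the divisors of all the rays of $\Sigma_A$, except those spanned by the vectors $e_i$, $i\in P(A)$.

\begin{theorem}
The group $\langle g\rangle\cong\ZZ$ acts freely and properly discontinuously on $\widetilde X_{\lambda,A}$, with quotient biholomorphic to $X$, and the preimage of $D$ is $D_+$. If $P(A)=\emptyset$, then $\widetilde X_{\lambda,A}=(U\cap T)\cup(Z\setminus T)$. If $|P(A)|=n-1$, then $\widetilde X_{\lambda,A}=Z$.
\end{theorem}

\begin{proof}
The toric variety of $\hat\Sigma_0$ is $V:=\hat\CC^n\setminus\{o\}$. It is open in both of the Hausdorff spaces $\hat\CC^n$ and $Z$, and its translates $g^m(V)$ cover $Z$. Since $g=\gamma$ on the dense set $T$, continuity gives, for $x\in V$ and $m\geq0$:
\begin{equation}\label{same}
\text{if one of the points $g^m(x)$, $\gamma^m(x)$ lies in $V$, then they are equal.}
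\end{equation}

Let $\Omega:=\bigcup_{m\in\ZZ}g^m(\hat\BB^*)$. By \eqref{same} and Lemma~\ref{phi}, two points of $\hat\BB^*$ lie in the same $g$-orbit if and only if they have the same image under $\varphi$. So $\varphi$ extends to a surjective local biholomorphism $\Omega\to X$ whose fibers are the $g$-orbits. The action is free by \eqref{same}, because $o$ is the only periodic point of $\gamma$ in $\hat\BB$. An open set on which the extended map is injective then has pairwise disjoint translates, so $\Omega\to X$ is a Galois covering with group $\langle g\rangle$.

We next show that $\Omega=\widetilde X_{\lambda,A}$. First of all,
\begin{equation}\label{trace}
\Omega\cap V=\pi^{-1}(U)\cap V.
\end{equation}
Indeed, $\pi^{-1}(U)=\bigcup_{m\geq0}\gamma^{-m}(\hat\BB)$, so the inclusion $\subset$ follows from \eqref{same}. Conversely, given $x\in\pi^{-1}(U)\cap V$, take the least $m\geq0$ with $\gamma^m(x)\in\hat\BB$. As $x\neq o$ and $\gamma^{-1}(o)=E\subset\hat\BB$, we have $\gamma^m(x)\neq o$, and so $g^m(x)\in\hat\BB^*$ by \eqref{same}.

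By \eqref{trace}, $U\cap T=\Omega\cap T$, which is dense in the open set $\Omega$. Thus $\widetilde X_{\lambda,A}$ is the interior of $\overline\Omega$, and contains $\Omega$. Let $x$ be a point of this interior, which we may translate into $V$. If $x\in E$, then $x\in\hat\BB^*\subset\Omega$. If not, \eqref{trace} shows that $U$ is dense near $z:=\pi(x)$, so it contains a point $w$ with $|w_i|>|z_i|$ for all $i$. As $F$ is monomial with non-negative exponents, $\|F^m(z)\|\leq\|F^m(w)\|\to0$. Hence $z\in U$, and again $x\in\Omega$.

By Lemma~\ref{components}, the preimage of $D$ is $\bigcup_{m\in\ZZ}g^m(E^*)$, which lies in the $g$-invariant set $D_+$. Conversely, consider a $T$-orbit in $D_+$. After a translation, its cone $\tau$ belongs to $\hat\Sigma_0$. As long as $\tau$ is a proper face of $C_0$, we have $A\tau\in\hat\Sigma_0$, and we replace $\tau$ by $A\tau$. If this never stopped, $\tau$ would be spanned by vectors $e_i$ whose iterates under $A$ are all basis vectors. These have $i\in P(A)$, contrary to the choice of the orbit. So we reach a cone whose orbit lies in $E^*$, and the preimage of $D$ is all of $D_+$.

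If $P(A)=\emptyset$, then $Z\setminus T=D_+\subset\Omega$, which gives the stated formula. Suppose finally that $k$ is the only index outside $P(A)$. Then $Ae_k$ spans an interior ray, so its entries are positive, and $a_{kk}=|\det A|=1$. The $k$-th component of $F$ is $\lambda_kz_k$, with $|\lambda_k|<1$. Each of the others is a constant times a coordinate $z_i$, $i\neq k$, times a positive power of $z_k$. Along any $F$-orbit, $z_k$ tends to $0$, and so $\max_{i\neq k}|z_i|$ is eventually at least halved at each step. Hence $U=\CC^n$, and $\Omega=Z$ by \eqref{trace}.
\end{proof}

\begin{thebibliography}{IOPR22}

\bibitem[CLS11]{cls} D.~Cox, J.~Little, H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

\bibitem[Da78]{dan} V.~I.~Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978), no.~2, 97--154.

\bibitem[De12]{demailly} J.-P.~Demailly, \emph{Complex analytic and differential geometry}, online book, Institut Fourier, Grenoble, 2012.

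\bibitem[IOPR22]{iopr} N.~Istrati, A.~Otiman, M.~Pontecorvo, M.~Ruggiero, \emph{Toric Kato manifolds}, J. \'Ec. polytech. Math. 9 (2022); arXiv:2010.14854.

\bibitem[Ka78]{kato} Ma.~Kato, \emph{Compact complex manifolds containing ``global'' spherical shells, I}, Proceedings of the International Symposium on Algebraic Geometry (Kyoto, 1977), Kinokuniya, Tokyo, 1978, 45--84.

\bibitem[Ma91]{mall} D.~Mall, \emph{The cohomology of line bundles on Hopf manifolds}, Osaka J. Math. 28 (1991), 999--1015.

\bibitem[Od78]{oda} T.~Oda, \emph{Lectures on torus embeddings and applications}, Tata Institute of Fundamental Research, Bombay, 1978.

\bibitem[Pe26]{perri} G.~Perri, \emph{Hodge decomposition for Kato manifolds}, arXiv:2601.12113 (2026).

\bibitem[Sa89]{san} G.~K.~Sankaran, \emph{A class of non-K\"ahler manifolds}, Tohoku Math. J. 41 (1989), 43--64.

\bibitem[Se55]{serre} J.-P.~Serre, \emph{Un th\'eor\`eme de dualit\'e}, Comment. Math. Helv. 29 (1955), 9--26.

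\bibitem[St21]{stelzig} J.~Stelzig, \emph{The double complex of a blow-up}, Int. Math. Res. Not. IMRN (2021), 10731--10744.

\bibitem[Ts87]{tsu} H.~Tsuchihashi, \emph{Certain compact complex manifolds with infinite cyclic fundamental groups}, Tohoku Math. J. 39 (1987), 519--532.

\bibitem[We74]{wells} R.~O.~Wells, Jr., \emph{Comparison of de Rham and Dolbeault cohomology for proper surjective mappings}, Pacific J. Math. 53 (1974), 281--300.

\end{thebibliography}

\end{document}
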